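\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\cl}{\mathrm{cl}}

\title{A Pairing Proof of Index Optimality in\\ Deceased-Donor Organ Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{okada} models a pooled transplant waiting list as a multi-class queue with impatient patients, perishable organs, and random compatibility.
The theorem on which that analysis rests says that a fixed priority ranking is optimal when more valuable classes are also more impatient.
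Its proof goes through a truncated model, value iteration, and two passages to the limit.
This note gives a direct proof.
An arbitrary policy and the priority policy are run side by side, and their waiting patients are arranged in pairs.
One exchange of partners deals with an organ arrival, and one inequality deals with abandonment.
No value function, optimality equation, truncation, or discounting is needed.
The same argument allows a weaker assumption on impatience and gives optimality over every finite horizon.
\end{abstract}

{\noindent\small\textbf{Keywords:} Organ allocation; Queues with abandonment; Index policies; Coupling\par}

\section{Introduction}
When a donated organ suits several waiting patients, choosing the recipient also determines who is left to wait, and hence who may be lost before the next suitable organ appears.
The best choice could therefore depend on the length of every queue.
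\citet[Theorem~1]{okada} shows that it does not, provided that all patients have the same chance of compatibility and that the ranking of classes by weighted value agrees with their ranking by impatience.
Each organ should then go to the best-ranked class with a compatible patient, a rule called the \textit{index policy}.
That paper's description of the achievable utilities and its algorithm for meeting regional participation constraints are both built on this theorem.

The original proof is long for a technical reason.
It establishes inequalities for the optimal value function by induction along value iteration, using a uniformized chain.
Uniformization needs bounded transition rates, whereas the total abandonment rate grows with the queue.
The proof therefore caps the queue, designs an ejection rule under which the inequalities survive at the cap, and shows that the capped values converge.
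It then verifies the hypotheses of the general theory in \citet{guo} in order to pass from discounted to average cost.

We compare two policies directly, so that unbounded rates cause no difficulty.
Patients waiting under an arbitrary policy are paired with patients of equal or lower priority waiting under the index policy.
The index policy can have the higher cost rate only because some of its patients have no partner, so we keep track of the total value of those patients.
After an exchange of partners, an organ arrival never raises this total.
Abandonment can raise it, but on average no faster than the index policy saves cost on the pairs.
These two facts prove the theorem.

Section~\ref{sec:literature} discusses earlier work, Section~\ref{sec:model} sets out the model, and Section~\ref{sec:index} states the result.
Appendix~\ref{app:main} contains the comparison, and Appendix~\ref{app:other} the routine proof of ergodicity.
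Beyond these we rely on two textbook facts about Markov chains, each stated where it is used.

\section{Related Literature}\label{sec:literature}
One line of work treats priority rules with abandonment by dynamic programming.
\citet{down} study two classes, and \citet{okada} builds on their framework and on the truncated multi-class model of \citet{ansari}.
\citet{bhulai} use smoothed rate truncation for a single server with any number of classes and no compatibility friction.
With holding costs $c_i$, service rates $\mu_i$, and abandonment rates $d_i$, they obtain a strict priority rule when $c_i$, $c_i\mu_i$, and $c_i\mu_i/d_i$ are ordered alike.
Assumption~\ref{asmp:order} below is their condition in the case of equal service rates.
Our argument covers random compatibility but does not address unequal service rates.
In much more general matching markets, \citet{arnosti} prove an approximation guarantee for static priority policies, whereas the question here is exact optimality.

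Another line compares policies on a common probability space.
Examples are the interchange proof of the $c\mu$ rule by \citet{buyukkoc} and the results of \citet{panwar} and \citet{bhattacharya} on serving the most urgent customer first.
Our proof belongs to this tradition, and its tools are familiar.
Letting two patients abandon together as often as their rates permit is the basic coupling of interacting particle systems \citep{liggett}.
Comparing two rules through a potential function of their joint state is the method of \citet{sleator}.
Giving patients of different classes a common compatibility draw is a device that \citet[Appendix~A]{okada} uses for a single organ and two neighboring states.
What we add is a pairing that can be maintained for all time, together with a potential that turns it into a proof of optimality.

\section{Model}\label{sec:model}
The model is that of \citet{okada}.
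There a class is a region--type pair, but this structure plays no role in the theorem.

\subsection{Setup and Notation}
There are $K$ classes.
Class-$i$ patients arrive at rate $\lambda_i>0$ and organs at rate $\mu>0$, in independent Poisson streams.
Each waiting class-$i$ patient abandons independently at rate $d_i>0$.
An arriving organ is compatible with each waiting patient with probability $\rho\in(0,1]$, independently across patients and organs.
It is either given at once to a compatible patient, who leaves, or discarded.
We write $q\in\mathbb Z_+^K$ for the vector of queue lengths, $e_i$ for the $i$-th unit vector, $\cl(x)$ for the class of a patient $x$, and $a^+=\max\{a,0\}$.

A \emph{stationary policy} $\sigma$ observes $q$ and the set $A$ of classes containing a compatible patient.
It gives the organ to class $i$ with probability $\sigma_i(q,A)$, which is zero for $i\notin A$, and discards it with the remaining probability.
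Let $\bar\sigma_i(q)$ be the expectation of $\sigma_i(q,A)$ over the compatibility draws.
The queue process $q(t)$ is then the Markov chain with transitions
\begin{equation}\label{eq:rates}
q\to q+e_i\ \text{ at rate }\lambda_i,
\qquad
q\to q-e_i\ \text{ at rate }d_iq_i+\mu\bar\sigma_i(q).
\end{equation}

\subsection{Ergodicity and Average Cost}
\begin{lemma}\label{lmm:ergodic}
Under any stationary policy $\sigma$, the chain has a unique stationary distribution $\pi^\sigma$.
Started from the empty state, it satisfies $E[q_i(t)]\to L_i^\sigma:=E_{\pi^\sigma}[q_i]<\infty$ as $t\to\infty$.
\end{lemma}
See Appendix~\ref{app:other} for the proof.

Given weights $b_i\ge0$, define the cost rate and the long-run average cost by
$$
c(q)=\sum_i b_id_iq_i,
\qquad
C(\sigma)=E_{\pi^\sigma}[c(q)]=\sum_i b_id_iL_i^\sigma .
$$
Thus $b_i$ is the loss from one class-$i$ abandonment.
In \citet{okada}, $b_i=w_iv_i/\lambda_i$, where $w_i\ge0$ is a welfare weight and $v_i>0$ is the value of a transplant, and weighted welfare equals $\sum_i w_iv_i-C(\sigma)$.

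\section{Optimality of the Index Policy}\label{sec:index}
Number the classes so that $b_1\ge b_2\ge\dots\ge b_K\ge 0$.

\begin{definition}[Index Policy]
The index policy $\sigma^*$ gives the organ to class $\min A$, and discards it only when $A=\emptyset$.
\end{definition}

\begin{assumption}\label{asmp:order}
$b_1d_1\ge b_2d_2\ge\dots\ge b_Kd_K$.
\end{assumption}

\citet{okada} assumes $d_1\ge\dots\ge d_K$, which implies Assumption~\ref{asmp:order}.
The converse fails, as $b=(3,1)$ and $d=(1,2)$ show.
The next result therefore contains Theorem~1 of that paper.

\begin{theorem}\label{thm:index}
Under Assumption~\ref{asmp:order}, $C(\sigma^*)\le C(\sigma)$ for every stationary policy $\sigma$.
Moreover, if $q(t)$ and $q^*(t)$ are the queue processes under $\sigma$ and $\sigma^*$, started from the same state, then
\begin{equation}\label{eq:finite}
E\int_0^T c(q^*(t))\,dt\ \le\ E\int_0^T c(q(t))\,dt
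\qquad\text{for every }T\ge0 .
\end{equation}
\end{theorem}
Appendix~\ref{app:main} gives the proof.
The competing policy may randomize and may discard usable organs.

The ordering of the weights and Assumption~\ref{asmp:order} together say that
\begin{equation}\label{eq:key}
b_j(d_i-d_j)^+\ \le\ b_id_i-b_jd_j
\qquad\text{for all } i\le j.
\end{equation}
Indeed, for $d_i\ge d_j$ this is $b_j\le b_i$, and for $d_i<d_j$ it is $b_jd_j\le b_id_i$.
The inequality explains the theorem.
Suppose that the index policy has a class-$j$ patient waiting where another policy has a class-$i$ patient.
While both wait, the index policy saves cost at the rate on the right of \eqref{eq:key}.
Its risk is that the class-$i$ patient abandons alone, which can be arranged to happen at rate $(d_i-d_j)^+$, and leaves it with an extra patient whose loss would cost $b_j$.
By \eqref{eq:key}, the saving pays for the risk.

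\section{Conclusion}
Index optimality follows from a direct comparison of two waiting lists.
Homogeneous compatibility lets paired patients share one draw, the priority rule makes the exchange of partners harmless, and \eqref{eq:key} pays for the pairs that abandonment breaks.
The later results of \citet{okada} use Theorem~1 of that paper only through its statement, so the argument below can replace the original proof with no other change.

\appendix

\section{Proof of Theorem \ref{thm:index}}\label{app:main}

\subsection{Proof Outline}
Let System~1 follow $\sigma$ and System~2 follow $\sigma^*$.
Every waiting patient is either \emph{single} or has exactly one \emph{partner}, who waits in the other system.
All pairs will be \emph{ordered}: if $x$ in System~1 is paired with $y$ in System~2, then $\cl(x)\le\cl(y)$.
Define the potential
$$
\Phi=\sum_{y\text{ single in System 2}} b_{\cl(y)}\ \ge\ 0 .
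$$
At time $0$ the systems are identical and each patient is paired with their copy, so $\Phi=0$.
We construct the joint evolution, show that the drift of $\Phi$ is at most $c(q)-c(q^*)$, and integrate.

\subsection{The Coupling}
There are three kinds of events.
In each of them, a patient who stays while their partner leaves becomes single.

\begin{enumerate}
\item \textbf{Patient arrivals.}
At rate $\lambda_i$, a class-$i$ patient joins each system, and the two are paired.
The new pair is ordered and $\Phi$ is unchanged.

\item \textbf{Abandonments.}
A single patient of class $i$ leaves at rate $d_i$.
In a pair $(x,y)$ of classes $(i,j)$, both leave at rate $\min\{d_i,d_j\}$, only $x$ leaves at rate $(d_i-d_j)^+$, and only $y$ leaves at rate $(d_j-d_i)^+$.
Of these three events the second raises $\Phi$ by $b_j$, and the other two leave it unchanged.

\item \textbf{Organ arrivals.}
At rate $\mu$, an organ arrives in each system.
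Make one independent compatibility draw for each single patient and one for each pair, shared by its two members.
Each system applies its policy and, unless it discards the organ, picks its recipient uniformly among the compatible patients of the chosen class.
\begin{enumerate}
\item Suppose that System~1 discards the organ or picks a single patient.
The recipients, if any, leave.
Nobody in System~2 loses a partner, so $\Phi$ does not increase.

\item Suppose that System~1 picks a patient $x$ with partner $y$.
Then $y$ is compatible, so the index policy picks some $y'$ with $\cl(y')\le\cl(y)$.
If $y'=y$, the pair leaves and $\Phi$ is unchanged.
Otherwise, first let $y$ and $y'$ \emph{exchange places} in the pairing, and then let the pair $(x,y')$ leave.
If $y'$ had a partner $x'$, the new pair $(x',y)$ is ordered because $\cl(x')\le\cl(y')\le\cl(y)$, and $\Phi$ is unchanged.
If $y'$ was single, then $y$ is now single instead, and $\Phi$ changes by $b_{\cl(y)}-b_{\cl(y')}\le0$.
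\end{enumerate}
\end{enumerate}

These rules keep all pairs ordered.
They define a Markov chain $z(t)$ on a countable state space, whose state lists the numbers of pairs and of single patients of each kind.
Every jump is a patient arrival or removes at least one patient.
If $n$ patients enter each system by time $T$, counting those present initially, there are thus at most $3n$ jumps in $[0,T]$.
In particular, the expected number of jumps is finite.

Each system has the correct law.
A class-$i$ patient abandons at total rate $d_i$, whether single or paired, since $\min\{d_i,d_j\}+(d_i-d_j)^+=d_i$.
No two patients of the same system abandon together or share a compatibility draw.
Hence, in every joint state, the queue vectors $q$ and $q^*$ jump at the rates \eqref{eq:rates} for $\sigma$ and $\sigma^*$ respectively.

\subsection{The Drift Inequality}
Let $\mathcal D\Phi(z)=\sum_{z'\ne z}\nu(z,z')\bigl(\Phi(z')-\Phi(z)\bigr)$, where $\nu$ denotes the transition rates of $z(t)$.
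We have seen that arrivals of patients and organs never increase $\Phi$, so $\mathcal D\Phi$ is at most the drift due to abandonments.
That drift and the cost difference $c(q)-c(q^*)$ are both sums over single patients and pairs, with the following terms.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & Abandonment drift of $\Phi$ & Term of $c(q)-c(q^*)$\\
\midrule
Single in System 1, class $i$ & $0$ & $b_id_i$\\
Single in System 2, class $j$ & $-b_jd_j$ & $-b_jd_j$\\
Pair of classes $(i,j)$, $i\le j$ & $b_j(d_i-d_j)^+$ & $b_id_i-b_jd_j$\\
\bottomrule
\end{tabular}
\end{center}
In each row the first entry is at most the second; for the last row this is \eqref{eq:key}.
Therefore
$$
\mathcal D\Phi(z)\le c(q)-c(q^*).
$$

We now use Dynkin's formula \citep[see][]{bremaud}: if a countable-state Markov chain makes a finite expected number of jumps in $[0,T]$, and $f$ changes by a uniformly bounded amount at each jump, then $E[f(z(T))-f(z(0))]=E\int_0^T\mathcal Df(z(t))\,dt$.
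It applies to $\Phi$, whose jumps are at most $b_1$ in absolute value.
Since $\Phi\ge0$ and $\Phi(z(0))=0$,
$$
0\ \le\ E[\Phi(z(T))]\ =\ E\int_0^T\mathcal D\Phi(z(t))\,dt\ \le\ E\int_0^T\bigl(c(q(t))-c(q^*(t))\bigr)\,dt .
$$
Both expected costs are finite, because each system holds at most $n$ patients during $[0,T]$.
This proves \eqref{eq:finite}.
Finally, start from the empty state, divide \eqref{eq:finite} by $T$, and let $T\to\infty$.
Lemma~\ref{lmm:ergodic} gives $C(\sigma^*)\le C(\sigma)$.
\qed

\section{Proof of Lemma \ref{lmm:ergodic}}\label{app:other}
\begin{proof}
The chain is nonexplosive because each patient causes at most two jumps.
It is irreducible because abandonments lead from any state to the empty state, and arrivals lead from there to any state.
Start it empty, and draw each patient's exponential patience time on arrival.
Then $q_i(t)$ is at most the number of class-$i$ patients, transplanted or not, who have arrived by time $t$ and whose patience time has not run out.
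This number is Poisson with mean $\lambda_i\int_0^te^{-d_is}\,ds\le\lambda_i/d_i$.
Hence $\sup_tE[q_i(t)^2]<\infty$ for every $i$.

For an irreducible nonexplosive chain, either the law at time $t$ converges to a unique stationary distribution, or the probability of each state tends to zero \citep[see][]{norris}.
The moment bound keeps probability at least $1/2$ on a fixed finite set at all times, so the first alternative holds.
The same bound makes the variables $q_i(t)$ uniformly integrable, so $E[q_i(t)]\to L_i^\sigma<\infty$.
\end{proof}

\end{document}
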